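\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\DPois}{\mathrm{DPois}}
\newcommand{\hc}{\mathfrak{hc}}
\newcommand{\cneck}{\mathfrak{cneck}}
\newcommand{\cDP}{\mathfrak{cDPois}}
\newcommand{\nk}{\mathfrak{n}}
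\newcommand{\Cy}{\mathbb{C}}

\title{Pre-Calabi--Yau algebras and homotopy double Poisson gebras via cyclic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leray and Vallette proved that the dg Lie-admissible algebras controlling curved pre-Calabi--Yau algebras and curved homotopy double Poisson gebras are isomorphic. We give a short, self-contained proof. In the Koszul dual properad, the unit turns the double bracket into a copairing along which words can slide. This identifies that properad with cyclic words twisted by the suspension operad, and the theorem follows. No distributive law is used, and the comparison of signs is reduced to the defining relations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\paragraph{\bf Derived noncommutative Poisson structures}
The double Poisson brackets of M.~Van den Bergh \cite{VdB08} are to associative algebras what Poisson brackets are to commutative ones. They can be made homotopical in two ways. Resolving the properad $\DPois$ which encodes them \cite{Val07,Ler20} leads to \emph{homotopy double Poisson gebras}. Solving the Maurer--Cartan equation in a necklace algebra of multilinear maps leads to \emph{pre-Calabi--Yau algebras} \cite{KTV21}, which go back to \cite{TZ07}. After the partial comparisons of \cite{IKV21,FH21}, J.~Leray and B.~Vallette \cite{LV22} showed that the two notions, and even their deformation complexes, agree once curvature is allowed.

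\medskip
\paragraph{\bf The original proof}
The first notion is governed by a properad $\mathrm{u}\DPois^!$, given by generators and relations, which is determined in \cite{LV22} in stages. A basis of the Koszul dual of the double Lie properad, and the vanishing of its composites in positive genus, are taken from \cite{Ler20}. A distributive law, also from \cite{Ler20}, adds the product, and is then extended to the unit. The decomposition map is computed in the resulting basis, with its signs. Finally, an appendix evaluates the two products on general elements and compares two long sign exponents. We know of no other proof; the later description of $\mathrm{u}\DPois^!$ by A.~Quesney \cite{Que23} builds on this one.

\medskip
\paragraph{\bf Present achievements}
We prove the same theorem from the definitions alone.

\begin{thmintro}[Theorem~\ref{thm:main}]
For any dg vector space $A$, there are canonical and functorial morphisms of dg Lie-admissible algebras
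\[
\cneck_A\hookrightarrow \hc_A\cong \cDP_A\ .
\]
The first one is bijective if and only if $A$ is finite dimensional. Its extension to completed tensor products is bijective if and only if $A$ is degree-wise finite dimensional.
\end{thmintro}

In \cite{LV22}, the degree-wise criterion is stated without completion; Remark~\ref{rem:finite} explains why the distinction is needed. The proof consists of three observations.

\begin{enumerate}
\item Plugging two units into the double bracket gives a copairing. Sliding words along it shows that $\mathrm{u}\DPois^!$ is spanned by elements indexed by cyclic words. This step treats all genera at once and \emph{ignores signs}.
\item The independence of these elements and all the signs come from a single morphism of properads, for which a few relations with at most three inputs have to be checked. It follows that
\begin{center}
\fbox{$\mathrm{u}\DPois^!\ \cong\ \text{cyclic words}\ \otimes\ \text{suspension}$}\ .
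\end{center}
\item In the convolution algebra, the first factor produces the necklace product and the second one replaces $A$ by its suspension.
\end{enumerate}

\paragraph{\bf Related work}
Several ingredients are known. Cyclic words in inputs and outputs are the multi-corollas of \cite{KTV21} and the roundabouts of \cite[Section~3.2]{LV22}; see also \cite{Que23}. A.~Khoroshkin \cite{Kho26} studies in general the dioperads obtained by colouring the legs of a cyclic operad. The coordinate-free form of the necklace algebra, and the idea of handling its shifts by a Hadamard product, are due to W.-K.~Yeung \cite{Yeu22}. The copairing and the sliding move appear in the study of $\mathrm{V}$-gebras \cite{TZ07,PT19}, \cite[Section~3.1]{LV22}, and are close in spirit to normal forms for open cobordisms \cite{LP08}. Our contribution is to apply this move directly in $\mathrm{u}\DPois^!$, where it replaces the input from \cite{Ler20}, and to deduce the signs afterwards. The Koszul property of $\DPois$ is neither used nor reproved.

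\medskip
\paragraph{\bf Layout}
Section~\ref{sec:def} defines the three algebras. Section~\ref{sec:U} computes the properad $\mathrm{u}\DPois^!$. Section~\ref{sec:main} deduces the theorem.

\medskip
\paragraph{\bf Conventions}
The ground field has characteristic $0$, degrees are homological, and the Koszul sign rule applies to elements and to maps. We write $\s$ for a line in degree $1$ and for its generator, $\s A=\s\otimes A$, and $\Cy_m$ for the cyclic group of order $m$. An operation has a non-empty finite set $Y$ of outputs and a possibly empty finite set $X$ of inputs; its arity is $(m,n)=(|Y|,|X|)$. For instance, $\End_A(Y,X)=\Hom(A^{\otimes X},A^{\otimes Y})$.

\section{The deformation complexes}\label{sec:def}

In this section, we recall the objects compared in \cite{LV22}, and we rewrite the necklace product without coordinates.

\subsection{Dioperads}
In a properad \cite{Val07}, operations are composed along connected directed graphs without directed cycles. In a \emph{dioperad} \cite{Gan03}, only trees are allowed. A dioperad is thus given by unital and equivariant partial compositions $\alpha\circ_z\beta$, which plug the output $z$ of $\beta$ into the input $z$ of $\alpha$, such that
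\begin{align}
(\alpha\circ_z\beta)\circ_t\gamma&=\alpha\circ_z(\beta\circ_t\gamma)&&\text{if $t$ is an input and $z$ an output of $\beta$,}\tag{D1}\label{D1}\\
(\alpha\circ_z\beta)\circ_t\gamma&=(-1)^{|\beta||\gamma|}(\alpha\circ_t\gamma)\circ_z\beta&&\text{if $z,t$ are inputs of $\alpha$,}\tag{D2}\label{D2}\\
\alpha\circ_z(\beta\circ_t\gamma)&=(-1)^{|\alpha||\beta|}\beta\circ_t(\alpha\circ_z\gamma)&&\text{if $z,t$ are outputs of $\gamma$.}\tag{D3}\label{D3}
\end{align}
We view a dioperad as a properad whose composites in positive genus are zero. This is legitimate since substituting connected graphs into the vertices of a connected graph gives a tree exactly when all these graphs are trees. The \emph{Hadamard product} of two dioperads is their arity-wise tensor product, with
\[
(\alpha\otimes\alpha')\circ_z(\beta\otimes\beta')=(-1)^{|\alpha'||\beta|}(\alpha\circ_z\beta)\otimes(\alpha'\circ_z\beta')\ .
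\]

\subsection{Curved homotopy double Poisson gebras}
Below, upper indices are outputs, lower indices are inputs, and a repeated index is an internal edge. We write $1,2,3$ for the inputs $x_1,x_2,x_3$.

\begin{definition}[The properad $\mathrm{u}\DPois^!$, {\cite[Section~1.5]{LV22}}]
The properad $\rU=\mathrm{u}\DPois^!$ is generated by $\nu^y_{12}$ and $\kappa^{y_1y_2}_{12}=-\kappa^{y_2y_1}_{21}$ of degree $-1$, and by $u^y$ of degree $1$, subject to
\begin{gather}
\nu^y_{z3}\,\nu^z_{12}+\nu^y_{1z}\,\nu^z_{23}=0\ ,\tag{R1}\label{R1}\\
\nu^y_{1z}\,u^z=\id^y_1=-\nu^y_{z1}\,u^z\ ,\tag{R2}\label{R2}\\
\kappa^{y_1y_2}_{1z}\,\nu^z_{23}+\nu^{y_1}_{2z}\,\kappa^{zy_2}_{13}=0\ ,\tag{R3}\label{R3}\\
\kappa^{y_1y_2}_{z3}\,\nu^z_{12}+\nu^{y_1}_{z2}\,\kappa^{zy_2}_{13}=0\ ,\tag{R4}\label{R4}\\
\kappa^{y_1y_2}_{1z}\,\kappa^{zy_3}_{23}=\kappa^{y_2y_3}_{2z}\,\kappa^{zy_1}_{31}\ ,\tag{R5}\label{R5}\\
\nu^y_{zt}\,\kappa^{zt}_{12}=0\ ,\qquad \kappa^{y_1y_2}_{zt}\,\kappa^{zt}_{12}=0\ .\tag{R6}\label{R6}
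\end{gather}
\end{definition}

Without $u$ and \eqref{R2}, this is the quadratic dual of $\DPois$: the relation \eqref{R1} is dual to associativity, \eqref{R3} and \eqref{R4} to the Leibniz rule, \eqref{R5} to the double Jacobi identity, and \eqref{R6} to the absence of relations in genus one.

Theorem~\ref{thm:U} will show that $\rU$ is an arity-wise finite dimensional dioperad. Its composition along two-vertex graphs therefore has a transpose $\Delta_{(1,1)}$, defined on the arity-wise dual $\rU^*$.

\begin{definition}[Convolution algebra, \cite{MV09,LV22}]
For a dg properad $\rE$, we set
\[
\widehat{\Hom}(\rU^*,\rE):=\prod_{m\geqslant1,\ n\geqslant0}\Hom_{\mathbb S_m^{\mathrm{op}}\times\mathbb S_n}\big(\rU(m,n)^*,\rE(m,n)\big)\ ,
\]
with the differential induced by that of $\rE$. The product $f\star g$ applies $\Delta_{(1,1)}$, then $f$ to the bottom vertex and $g$ to the top vertex, and then composes in $\rE$. A \emph{curved homotopy double Poisson gebra} structure on $A$ is a Maurer--Cartan element of $\cDP_A:=\widehat{\Hom}(\rU^*,\End_A)$.
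\end{definition}

\subsection{Curved pre-Calabi--Yau algebras}
Let $\rH_A(Y,X):=\Hom\big((\s A)^{\otimes X},\s\otimes A^{\otimes Y}\big)$. Given $F\in\rH_A(Y,X\sqcup\{z\})$ and $G\in\rH_A(\{z\}\sqcup Y',X')$, we denote by $F\circ_zG$ the composite
\begin{equation}\label{eq:H}
(\s A)^{\otimes X}\otimes(\s A)^{\otimes X'}\xrightarrow{\id\otimes G}
(\s A)^{\otimes X}\otimes \s A\otimes A^{\otimes Y'}\xrightarrow{F\otimes\id}
\s\otimes A^{\otimes Y}\otimes A^{\otimes Y'}\ .
\end{equation}

A sequence $\lambda=(\lambda_1,\dots,\lambda_m)$ of non-negative integers with sum $n$ splits the inputs $x_1,\dots,x_n$ into consecutive blocks $\Lambda_1,\dots,\Lambda_m$, one for each of the outputs $y_1,\dots,y_m$. Consider two maps $F_\lambda\in\rH_A(m,n)$ and $G_{\lambda'}\in\rH_A(m',n')$ with such blocks, and an input $z$ of $F_\lambda$, say $\Lambda_k=PzQ$. We write $F_\lambda\circledast^1_zG_{\lambda'}$ for the map obtained by plugging the first output of $G_{\lambda'}$ into $z$ and by ordering the blocks and the outputs as follows:
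\[
\begin{array}{ccccccccccc}
\Lambda_1&\cdots&\Lambda_{k-1}&\Lambda'_1Q&\Lambda'_2&\cdots&\Lambda'_{m'-1}&P\Lambda'_{m'}&\Lambda_{k+1}&\cdots&\Lambda_m\\
y_1&\cdots&y_{k-1}&y_k&y'_2&\cdots&y'_{m'-1}&y'_{m'}&y_{k+1}&\cdots&y_m
\end{array}
\]
When $m'=1$, the block of $y_k$ is $P\Lambda'_1Q$.

\begin{definition}[Higher cyclic complex, {\cite[Section~2.4]{LV22}}]
The \emph{higher cyclic complex} is
\[
\hc_A:=\s\prod_{m\geqslant1,\ n\geqslant0}\Hom_{\Cy_m}\Big(\bigoplus_{\lambda_1+\dots+\lambda_m=n}\ \bigotimes_{j=1}^m(\s A)^{\otimes\lambda_j},\,A^{\otimes m}\Big)\ ,
\]
where $\Cy_m$ rotates blocks and outputs simultaneously. Its differential is induced by that of $A$ and its product is
\begin{equation}\label{eq:prod}
F\circledast G:=\sum_{\lambda,\lambda'}\ \sum_{z\in\Lambda_m}\ \sum_{\sigma\in\Cy_{m+m'-1}}\sigma\cdot\big(F_\lambda\circledast^1_zG_{\lambda'}\big)\ .
\end{equation}
Its Maurer--Cartan elements are the \emph{curved pre-Calabi--Yau algebra} structures on $A$.
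\end{definition}

\begin{remark}
We have made two points of \cite{LV22} explicit. First, the range of summation printed there omits $n=0$; these components contain the curvature and must be included. Second, the product is displayed there as $\sum_zF\circledast^1_zG$, over all the inputs $z$. By the invariance of $F$, this is the part of \eqref{eq:prod} whose first output comes from $F$. The remaining rotations are needed for the result to be invariant. They are present in the decomposition map and in the necklace bracket with which \cite{LV22} compares this product.
\end{remark}

\subsection{Necklace algebras}
A \emph{roundabout} on $(Y,X)$ is a cyclic order on $X\sqcup Y$, written as a word in parentheses, up to rotation. A \emph{cut} of a roundabout $w$ is an ordered pair of words $(a,b)$ such that $w=(ab)$ and $a$ contains an output; the word $b$ may be empty. A cut gives two roundabouts $(az)$ and $(bz)$, where the new letter $z$ is an input of the first one and an output of the second one.

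\begin{definition}[Necklace algebra, cf.\ \cite{Yeu22}]
Let $\rP$ be a collection of complexes $\rP(Y,X)$ with equivariant partial compositions. The \emph{necklace algebra} $\nk(\rP)$ consists of the families of elements $f_w\in\rP(Y,X)$, indexed by all the roundabouts $w$ on all the pairs $(Y,X)$, that are compatible with relabelling. Its differential is that of $\rP$ and its product is
\begin{equation}\label{eq:cut}
(f\circledast g)_w:=\sum_{\text{cuts }(a,b)\text{ of }w}f_{(az)}\circ_zg_{(bz)}\ .
\end{equation}
\end{definition}

When $\rP$ is a dg dioperad, $\nk(\rP)$ is a dg Lie-admissible algebra. Indeed, in the associator of $f,g,h$, the terms indexed by chains cancel by \eqref{D1}. What remains is a sum which is graded symmetric in $g,h$, by \eqref{D2}, minus a sum which is graded symmetric in $f,g$, by \eqref{D3}. So the total antisymmetrisation of the associator is zero.

\begin{lemma}\label{lem:hc}
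Evaluation on the roundabouts $w_\lambda:=(\Lambda_my_m\cdots\Lambda_2y_2\,\Lambda_1y_1)$ is an isomorphism $\nk(\rH_A)\cong\hc_A$ of complexes which preserves the products.
\end{lemma}

\begin{proof}
A roundabout with a marked output is a relabelling of a unique $w_\lambda$, marked at $y_1$, in a unique way. Changing the mark rotates the blocks and the outputs. This gives the isomorphism of complexes.

Let $\Lambda_m=PzQ$ and $y'_1=z$. Then $w_\lambda=(az)$ and $w_{\lambda'}=(bz)$, with
\[
a=Qy_m\,\Lambda_{m-1}y_{m-1}\cdots\Lambda_1y_1\,P\qquad\text{and}\qquad b=\Lambda'_{m'}y'_{m'}\cdots\Lambda'_2y'_2\,\Lambda'_1\ .
\]
The blocks and the outputs of $(ab)$, marked at $y_1$, are those of $F_\lambda\circledast^1_zG_{\lambda'}$. Conversely, any cut $(a,b)$ has this form in exactly one way, with $y_1$ the last output in $a$. The rotation $\sigma$ records the position of this output. Hence \eqref{eq:prod} and \eqref{eq:cut} have the same terms.
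\end{proof}

The \emph{curvature necklace algebra} of \cite[Section~2.3]{LV22} is the tensorial version of this construction:
\[
\cneck_A:=\s\prod_{m\geqslant 1,\ n\geqslant 0}\Big(\bigoplus_{\lambda_1+\dots+\lambda_m=n}A\otimes((\s A)^*)^{\otimes\lambda_1}\otimes\dots\otimes A\otimes((\s A)^*)^{\otimes\lambda_m}\Big)^{\Cy_m}\ .
\]
Its product contracts a letter $(\s A)^*$ of the first necklace with a suspended letter $A$ of the second one and splices the two necklaces, with one term for each cut of the result. Its tensor factors are the letters of $w_\lambda$ read backwards. In other words, $\cneck_A=\nk(\rT_A)$, where
\[
\rT_A(Y,X):=\s\otimes A^{\otimes Y}\otimes((\s A)^*)^{\otimes X}
\]
and where $\circ_z$ is the contraction. The \emph{completed} version $\widehat\rT_A$ is obtained by taking the product, instead of the sum, over the degrees of the dual factors.

\section{The unital Koszul dual properad}\label{sec:U}

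In this section, we build an explicit dioperad, we map $\rU$ to it, and we show that this map is bijective.

\subsection{Roundabouts and suspension}
Let $\rR(Y,X)$ be the vector space, in degree $0$, with basis the roundabouts on $(Y,X)$. We set
\[
(az)\circ_z(bz):=(ab)\ ,
\]
that is, we substitute $b$ for $z$. The unit is $(xy)$. Splicing $(az)$, $(b\,t\,c\,z)$ and $(dt)$ along $z$ and $t$ gives $(abdc)$, in either order and whatever the directions of the two edges. So $\rR$ is a dioperad.

Let $\rS(Y,X):=\Hom(\s^{\otimes X},\s)$, which does not depend on $Y$, with $\circ_z$ the composition of maps. For an ordering $\omega$ of a set $X$ with $n$ elements, let $[\omega]\in\rS(Y,X)$ be the map $\s^{\otimes n}\mapsto(-1)^{(n-1)(n-2)/2}\,\s$, the factors being taken in the order $\omega$. It has degree $1-n$ and it is alternating in $\omega$. The identity $\binom{p+q}2=\binom p2+\binom q2+pq$, applied when $\omega$ has $p$ letters and $\omega'$ has $q+1$ letters, gives
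\[
[\omega z]\circ_z[\omega']=[\omega\omega']\ .
\]
The axioms \eqref{D1} and \eqref{D2} hold since $\rS$ is the endomorphism operad of $\s$. The axiom \eqref{D3} for $[\omega z]$, $[\omega't]$ and $[\omega'']$ reads $[\omega\omega'\omega'']=(-1)^{pp'}[\omega'\omega\omega'']$, where $p,p'$ are the lengths of $\omega,\omega'$, and this is true. So $\rS$ is a dioperad.

We write $[w\mid\omega]$ for the element $(w)\otimes[\omega]$ of the Hadamard product $\rR\otimes\rS$, so that
\begin{equation}\label{eq:rule}
[az\mid\omega z]\circ_z[bz\mid\omega']=[ab\mid\omega\omega']\ .
\end{equation}

\begin{lemma}\label{lem:Phi}
There is a morphism of properads $\Phi\colon\rU\to\rR\otimes\rS$ such that
\[
\nu^y_{12}\mapsto[1\,2\,y\mid12]\ ,\qquad
\kappa^{y_1y_2}_{12}\mapsto[2\,y_2\,1\,y_1\mid12]\ ,\qquad
u^y\mapsto[y\mid\varnothing]\ .
\]
\end{lemma}

\begin{proof}
The image of $\kappa^{y_2y_1}_{21}$ is $[1\,y_1\,2\,y_2\mid21]=-[2\,y_2\,1\,y_1\mid12]$, as required. The relations \eqref{R6} hold since they have genus one. By \eqref{eq:rule}, the two composites occurring in each of the other relations have the following images.
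\[
\begin{array}{c|r|r}
&\text{first composite}&\text{second composite}\\ \hline
\eqref{R1}&-[1\,2\,3\,y\mid312]&[1\,2\,3\,y\mid123]\\
\eqref{R2}&[1\,y\mid1]&-[1\,y\mid1]\\
\eqref{R3}&[2\,3\,y_2\,1\,y_1\mid123]&[2\,3\,y_2\,1\,y_1\mid213]\\
\eqref{R4}&-[3\,y_2\,1\,2\,y_1\mid312]&-[3\,y_2\,1\,2\,y_1\mid213]\\
\eqref{R5}&[3\,y_3\,2\,y_2\,1\,y_1\mid123]&[1\,y_1\,3\,y_3\,2\,y_2\mid231]
\end{array}
\]
Since $312$ and $231$ are even and $213$ is odd, all the relations are satisfied.
\end{proof}

\subsection{Normal forms}
In this subsection, $\doteq$ means equality up to sign. We consider the \emph{copairing}
\[
e^{y_1y_2}:=\kappa^{y_1y_2}_{zt}\,u^z\,u^t\ .
\]
We write an operation as the list of its outputs, with $\nu$ denoted by juxtaposition, $u$ by the empty word, and $e$ by $(e',e'')$. By \eqref{R1} and \eqref{R2}, this notation is unambiguous up to sign. By the skew-symmetry of $\kappa$, the two \emph{halves} $e'$ and $e''$ can be exchanged, up to sign.

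\begin{lemma}\label{lem:slide}
The following identities hold in $\rU$:
\begin{equation}\label{eq:slide}
\kappa(x_1,x_2)\doteq(x_2\,e'\,x_1,\ e'')\doteq(e',\ x_1\,e''\,x_2)\qquad\text{and}\qquad e'\,x\,e''=0\ .
\end{equation}
\end{lemma}

\begin{proof}
Plugging $u$ into the inputs $1$ and $3$ of \eqref{R4} gives $\kappa(x,u)\doteq(e'x,e'')$. Plugging $u$ into the input $3$ of \eqref{R3} then gives the first identity. The second one follows from it by the skew-symmetry of $\kappa$. The first relation in \eqref{R6} now reads $x_2\,e'\,x_1\,e''=0$, and we plug $u$ into $x_2$.
\end{proof}

Fix an output $y_0\in Y$. To a linear ordering $v$ of $X\sqcup Y\setminus\{y_0\}$, we attach an element $N_v\in\rU(Y,X)$, defined up to sign, as follows. Take one copy $(e'_y,e''_y)$ of $e$ for each output $y\neq y_0$. The output $y$ is $e''_y$, and the output $y_0$ is the word $v$ with each letter $y$ replaced by $e'_y$.

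\begin{lemma}\label{lem:span}
The elements $N_v$ span $\rU(Y,X)$.
\end{lemma}

\begin{proof}
Consider a non-zero composite of generators along a connected graph of any genus. Using \eqref{eq:slide}, rewrite it in terms of $\nu$, $u$ and $e$. Since $\nu$ and $u$ have one output and $e$ has no input, removing the copies of $e$ leaves one rooted tree above each output. So the composite is, up to sign, a list of words $(v_y)_{y\in Y}$ in which each input and each half of each copy of $e$ occurs once. Call two outputs \emph{adjacent} when their words contain the two halves of a copy of $e$. The set $Y$ is connected for this relation.

Among the lists with these letters which represent our composite up to sign, choose one for which $v_{y_0}$ is longest. Let $e'$ be a half occurring in $v_{y_0}$. The other half $e''$ is not in $v_{y_0}$, since $e'xe''=0$. So $v_y=b\,e''a$ for some $y\neq y_0$. The words $a$ and $b$ do not involve this copy of $e$, so we may substitute them into \eqref{eq:slide}:
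\[
(e',\ b\,e''a)\doteq(a\,e'b,\ e'')\ .
\]
This moves $a$ and $b$ into $v_{y_0}$, so they are empty by maximality.

Hence any output adjacent to $y_0$ carries a single letter and is adjacent to no other output. By connectedness, every $y\neq y_0$ is of this kind. The list is therefore one of the $N_v$.
\end{proof}

\begin{theorem}\label{thm:U}
The morphism $\Phi\colon\rU\to\rR\otimes\rS$ is an isomorphism. In particular, $\rU(m,n)$ has dimension $(m+n-1)!$ and all the composites of positive genus vanish in $\rU$.
\end{theorem}

\begin{proof}
By \eqref{eq:rule}, $\Phi$ sends a product $x_1\cdots x_k$ with output $y_0$ to $\pm[x_1\cdots x_k\,y_0\mid x_1\cdots x_k]$, and it sends $e^{yz}$ to $\pm[yz\mid\varnothing]$. Composing with the latter substitutes $y$ for $z$. Thus $\Phi(N_v)=\pm[v\,y_0\mid\omega]$, for any ordering $\omega$ of $X$. Every roundabout can be written $(v\,y_0)$ for a unique $v$. So $\Phi$ sends the spanning family $(N_v)_v$ to a basis.
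\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section, we insert the two factors of $\rU\cong\rR\otimes\rS$ into the convolution algebra, one after the other.

\begin{lemma}\label{lem:conv}
There is an isomorphism $\widehat{\Hom}(\rU^*,\rE)\cong\nk(\rS\otimes\rE)$ of complexes which preserves the products and is natural in the dg properad $\rE$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:U}, we have in each arity
\[
\Hom(\rU^*,\rE)\cong\rU\otimes\rE\cong\rR\otimes(\rS\otimes\rE)\ .
\]
So an equivariant map $f$ amounts to a family of tensors $f_{Y,X}=\sum_ww\otimes f_w$ compatible with relabelling, that is, to an element of $\nk(\rS\otimes\rE)$. The map $\Delta_{(1,1)}$ is the transpose of the composition of $\rU$, which vanishes on two-vertex graphs with several edges. The two-vertex trees with labelled legs have no automorphisms, and they are indexed by the decompositions $X=X'\sqcup X''$ and $Y=Y'\sqcup Y''$ with $Y'\neq\varnothing$. Therefore
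\[
(f\star g)_{Y,X}=\sum f_{Y',\,X'\sqcup\{z\}}\circ_z g_{\{z\}\sqcup Y'',\,X''}
\]
in the Hadamard product. As $\rR$ lies in degree $0$, the coefficient of $w$ is the sum of the $f_{w'}\circ_zg_{w''}$ over the pairs such that $w'\circ_zw''=w$. These pairs are the cuts of $w$, and we get \eqref{eq:cut}.
\end{proof}

\begin{lemma}\label{lem:susp}
There is an isomorphism $\rS\otimes\End_A\cong\rH_A$ of complexes which is equivariant and preserves the partial compositions.
\end{lemma}

\begin{proof}
Identify $(\s A)^{\otimes X}$ with $\s^{\otimes X}\otimes A^{\otimes X}$ by the symmetry isomorphism, and send $\phi\otimes f$ to the tensor product of the maps $\phi$ and $f$. This is an equivariant chain map, and it is bijective since $\s^{\otimes X}$ and $\s$ are lines. By naturality of the symmetry, the composite \eqref{eq:H} of $\phi\otimes f$ and $\psi\otimes g$ is
\[
\big(\phi\otimes(f\otimes\id)\big)\circ\big((\id\otimes\psi)\otimes(\id\otimes g)\big)
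=(-1)^{|f||\psi|}\,(\phi\circ_z\psi)\otimes(f\circ_zg)\ ,
\]
which is their composite in the Hadamard product.
\end{proof}

\begin{theorem}[Leray--Vallette]\label{thm:main}
Let $A$ be a dg vector space.
\begin{enumerate}
\item There is a canonical and functorial isomorphism of dg Lie-admissible algebras $\cDP_A\cong\hc_A$.
\item There is a canonical and functorial embedding of dg Lie-admissible algebras $\cneck_A\hookrightarrow\hc_A$, which is bijective if and only if $A$ is finite dimensional. It extends to an embedding of $\nk(\widehat\rT_A)$, which is bijective if and only if $A$ is degree-wise finite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemmas~\ref{lem:conv}, \ref{lem:susp} and \ref{lem:hc} give
\[
\cDP_A\cong\nk(\rS\otimes\End_A)\cong\nk(\rH_A)\cong\hc_A\ .
\]
These algebras are dg Lie-admissible since $\rS\otimes\End_A$ is a dg dioperad. The three maps involve no choice depending on $A$, and they commute with applying chain maps to all the inputs or to all the outputs. This proves functoriality.

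(2) Evaluating the dual factors defines equivariant injective chain maps $\rT_A\subset\widehat\rT_A\hookrightarrow\rH_A$, which turn contraction into composition. On $\widehat\rT_A$, contraction is a finite sum once the degrees of the inputs are fixed. Applying $\nk$ gives the two embeddings. The map $\rT_A\to\rH_A$ is bijective when $A$ is finite dimensional. The map $\widehat\rT_A\to\rH_A$ is the product, over the families of degrees $(d_x)_{x\in X}$, of the maps
\[
\s\otimes A^{\otimes Y}\otimes\bigotimes_{x\in X}\big((\s A)_{d_x}\big)^*\longrightarrow\Hom\Big(\bigotimes_{x\in X}(\s A)_{d_x},\ \s\otimes A^{\otimes Y}\Big)\ ,
\]
so it is bijective when $A$ is degree-wise finite dimensional. Conversely, consider $\id_{\s A}$ as an element of $\hc_A$ of arity $(1,1)$. It comes from $\rT_A$ only if it has finite rank, and from $\widehat\rT_A$ only if it has finite rank in each degree.
\end{proof}

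\begin{corollary}
The curved pre-Calabi--Yau algebra structures on $A$ are in canonical bijection with the curved homotopy double Poisson gebra structures on $A$.
\end{corollary}

\begin{proof}
An isomorphism of dg Lie-admissible algebras preserves Maurer--Cartan elements.
\end{proof}

\begin{remark}\label{rem:finite}
When $A$ is bounded, $\rT_A=\widehat\rT_A$ and the two criteria of Theorem~\ref{thm:main}(2) agree. In general, the degree-wise criterion stated in \cite{LV22} requires the completion: if $A$ has one basis vector in each degree $d\geqslant0$, then $\id_{\s A}$ does not come from $\cneck_A$.
\end{remark}

\begin{remark}
The isomorphism can be written out, although the proof does not need it. Let $(c_\lambda)$ denote the dual basis elements of the $[w_\lambda\mid x_1\cdots x_n]$. Unwinding Lemmas~\ref{lem:conv} and \ref{lem:susp}, the $\lambda$-component of the image of $f\in\cDP_A$ is
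\[
\s a_1\otimes\dots\otimes\s a_n\longmapsto(-1)^{|f|+\sum_i(n-i)|a_i|+\frac{(n-1)(n-2)}2}\ \s\,f(c_\lambda)(a_1\otimes\dots\otimes a_n)\ .
\]
In terms of $\nu_\lambda:=(-1)^{\lambda_m-1}c_\lambda$, this is the formula of \cite[Appendix~A]{LV22}. The alternation of $[\omega]$ gives the sign $(-1)^{n\lambda_1+\lambda_m}$ for the rotation of $\nu_\lambda$, as found in \cite[Section~1.4]{LV22}.
\end{remark}

\end{document}
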